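# Ground state properties of the ±J Ising chain with arbitrary run lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Ising chain with correlated couplings $\pm J$ in a uniform field at zero temperature. For every stationary ergodic sequence of couplings, the energy and the magnetization are expressed through a single parity average. When the ferromagnetic and antiferromagnetic runs have independent lengths, with arbitrary laws of finite mean, the decimation that produces the ground states turns out to be Schur's algorithm. This gives the energy, the magnetization and the residual entropy at every field in terms of Toeplitz matrices. It also gives an exact rule for the missing steps: the magnetization jumps at $h=2J/r$ precisely when $r$ lies in the Arf closure of the allowed cluster sizes. We find the weak-field behavior with its amplitude, including a power law with infinite susceptibility for heavy-tailed runs.

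## 1 Introduction

The chain with Hamiltonian

$$
\mathcal H=-\sum_{i=1}^{N-1}J_i\sigma_i\sigma_{i+1}-h\sum_{i=1}^N\sigma_i,\qquad J_i=\pm J,\quad h>0, \tag{1}
$$

is frustrated by the competition between its bonds and the field. For independent couplings, the ground state magnetization has a step at each field $h=2J/r$, $r=1,2,\dots$, and the entropy has a spike there [1,2]. Exact results also exist for the closely related ferromagnetic chain in a two-valued Markov field [3,4] or in an independent three-valued field [5]. Seyedein Ardebili and Sepehrinia [6] correlated the couplings by letting one type come in dimers. They computed the energy and the magnetization of the two resulting models. With ferromagnetic dimers the steps with even $r$ disappear, and with antiferromagnetic dimers only the step $r=1$ survives. These solutions rest on finding the stationary law of a recursion separately for each model.

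Here we treat general correlations and obtain the following results.

- For any stationary ergodic couplings, the energy and the magnetization are given by Eqs. (6) and (7). For hidden Markov couplings these reduce to the finite formula (8).
- For independent run lengths with arbitrary laws, the explicit solution is Eqs. (15)–(19). It includes the entropy on the plateaus and at the spikes, which was not computed in [6].
- For the same class, Eq. (23) says exactly which steps are present, and Eqs. (27)–(29) give the weak-field behavior.

Several of the tools are known. Ground states of random field chains have been described through the extrema of the integrated field [7–10], and removing the smallest oscillations first is the strong-disorder renormalization of [11]. Counts of large oscillations have been related to the range of a process in [12]. Orthogonal polynomials on the circle entered two-barrier problems for random walks in [13]. To our knowledge, the identification of the decimation with Schur's algorithm and the results listed above are new.

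## 2 Method and macroscopic quantities

In this section $(J_i)_{i\in\mathbb Z}$ is any stationary ergodic sequence, and $\langle\cdot\rangle$ is the disorder average. We write $E$, $M$ and $S$ for the almost sure limits, per spin, of the minimal energy, the ground state magnetization and the logarithm of the number of ground states.

Define signs by $\tau_1=1$ and $\tau_{i+1}=\tau_iJ_i/J$, and put

$$
s_i=\tau_i\sigma_i,\qquad X_t=\tau_1+\dots+\tau_t,\qquad y=2J/h .
$$

The walk $X$ turns at $t$ exactly when $J_t<0$. We say that there is a *wall* at $t$ if $s_t\ne s_{t+1}$. If $p$ is the number of walls, then

$$
\mathcal H=-J(N-1)-h\Big[\sum_i\tau_is_i-y\,p\Big]. \tag{2}
$$

The ground states maximize the bracket.

### 2.1 Decimation of the walk

A *level-$r$ decomposition* is an infinite sequence $V_0<V_1<\cdots$ of finite nonempty sets of positions, called *vertices*. The walk is constant on each vertex, and the vertices are alternately peaks and valleys. Consecutive vertices are joined by a *segment*. Its *height* is the absolute difference of their values. Its *core* is the interval from the last point of the first vertex to the first point of the second. We require:

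**(a)** Segments rise from valleys to peaks and fall from peaks to valleys, and have height at least $r+1$.

**(b)** Between the first and last points of a peak with value $H$, one has $H-r\le X\le H$, and $X=H$ only on the peak. The mirror statement holds for valleys.

**(c)** In the interior of a core, $X$ lies strictly between its two end values. On a core, $X$ never moves against the direction of the segment by more than $r$.

At level 0 the vertices are the single turning points.

To pass from level $r-1$ to level $r$, call a segment *short* if its height is $r$ and *long* otherwise. A *string* is a sequence of vertices $V_0,\dots,V_j$, $j\ge0$, joined by short segments and with a long segment on either side. Suppose $V_0$ is a peak with value $H$; the other case is symmetric. By (b) and (c), the walk stays in $[H-r,H]$ along the string. It equals $H$ exactly on $V_0\cup V_2\cup\cdots$, and $H-r$ exactly on $V_1\cup V_3\cup\cdots$. The decimation rule is:

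- If $j$ is even, replace the string by the single peak $V_0\cup V_2\cup\dots\cup V_j$.
- If $j$ is odd, delete the string and join the two adjacent long segments, which both rise.

Whatever precedes the first new vertex is discarded. A new segment made of long segments with heights $r+\eta_1,\dots,r+\eta_i$ has height

$$
r+\eta_1+\dots+\eta_i . \tag{3}
$$

Properties (a) and (b) at level $r$ are immediate. For (c), consider a new rising segment. The top values of the deleted strings in it increase strictly. If one of these strings has top value $H$, then within the segment $X\le H$ up to the end of that string and $X\ge H-r$ from its beginning onwards. So a fall that is not contained in one old core is at most $r$. Also, the segment starts below $H-r$ and ends above $H$. This proves (c).

The construction stops if some level $r$ has only finitely many vertices. Then either $X$ eventually stays in a strip of width $r$, or the bound just given applies to one infinite segment. In both cases $X$ eventually has no fall larger than $r$, or eventually has no rise larger than $r$.

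### 2.2 Ground state configurations

Let $r<y\le r+1$, and suppose that level $r$ exists.

First, *in every ground state the spins $s_i$ on the core of a segment of height greater than $y$ follow the direction of that segment.* Take a rising core $[a,b]$ inside the chain. Suppose that $(a',b']$ is a maximal subinterval of $(a,b]$ on which $s=-1$, and reverse it. The field term in the bracket of (2) changes by $2(X_{b'}-X_{a'})$. There are three cases.

- If $a<a'$ and $b'<b$, two walls disappear, and the gain is at least $2y-2r>0$.
- If exactly one end of the subinterval is an end of the core, then $X_{b'}>X_{a'}$ and the number of walls does not increase.
- If $(a',b']=(a,b]$, at most two walls appear, and the gain is at least $2(X_b-X_a)-2y>0$.

Each case contradicts optimality.

These pinned cores split the problem into independent pieces. A piece consists of vertices $V_0,\dots,V_j$ joined by segments of height exactly $y$, so $j=0$ if $y$ is not an integer. Let $V_0$ be a peak with value $H$. On the piece, $\tilde X=X-H+y/2$ satisfies $|\tilde X|\le y/2$. The pinned spins force the number of walls $t_1<\dots<t_p$ in the piece to have the parity of $j+1$. Up to a constant, the piece contributes to the bracket

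$$
\sum_{i=1}^{p}\big[\,2(-1)^{i-1}\tilde X_{t_i}-y\,\big]. \tag{4}
$$

Every term is nonpositive. The sum vanishes exactly when the odd-numbered walls lie in the peaks and the even-numbered walls lie in the valleys.

An optimal configuration is therefore obtained by omitting disjoint pairs of adjacent vertices and placing one wall in each remaining vertex. By Euler's rule, the number of choices is the continuant $K(|V_0|,\dots,|V_j|)$, defined by

$$
K()=1,\quad K(w_0)=w_0,\quad K(w_0,\dots,w_j)=w_jK(w_0,\dots,w_{j-1})+K(w_0,\dots,w_{j-2}). \tag{5}
$$

In particular, for $r<y<r+1$ each vertex carries exactly one wall, which can sit at any of its points.

### 2.3 Energy and magnetization for arbitrary correlations

Let $\theta_t$ be the first position at which the range $\max X-\min X$, taken from $t$ onwards, reaches $r+1$. Let $\xi_r$ be the number of antiferromagnetic bonds $J_i$ with $0<i<\theta_0$. We claim that on the plateau $r<y<r+1$ the walls have density

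$$
n_r=\big\langle \mathbf 1_{\{J_0<0\}}\,(-1)^{\xi_r}\big\rangle , \tag{6}
$$

where the sign is read as $0$ if $\theta_0=\infty$.

Put $d_t=\tau_{\theta_t}$, or $d_t=0$ if $\theta_t=\infty$. The events $\{d_t=0\}$ increase with $t$ and have equal probabilities, so they coincide almost surely. If $d_t\neq d_{t+1}$, the range over $[t+1,\theta_t]$ is at most $r$. Then $X_t$ is a strict extremum on $[t,\theta_t]$, and so $\tau_{t+1}=d_t$. Hence

$$
\mathbf 1_{\{d_t\ne d_{t+1}\}}=\tfrac12\tau_{t+1}(d_t-d_{t+1}).
$$

Stationarity gives $\langle\tau_1d_1\rangle=\langle\tau_0d_0\rangle$. The mean of the left side is therefore $\frac12\langle(\tau_1-\tau_0)d_0\rangle$. This equals (6), because $\tau_1d_0=(-1)^{\xi_r}$. By the ergodic theorem, the sign changes of $d$ have density $n_r$.

Suppose that level $r$ exists, and consider a core rising to a peak with value $H$. Let $t^*$ be its last point with $X=H-r-1$. By (a)–(c), $d_t=+1$ from the start of the core up to $t^*$, and $d_t=-1$ after $t^*$ up to the last point of the peak. Thus $d$ changes sign once per segment. It follows that $n_r>0$ and that the vertices have density $n_r$. The two ends of the chain not covered by Sect. 2.2 then contain only $o(N)$ spins, and the claim follows.

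Suppose instead that the construction has stopped, say with no fall larger than $r$ beyond some position. Then $d$ is eventually constant, so $n_r=0$. Beyond that position, an interior domain with $s=-1$ could be reversed with a gain of at least $2y-2r$. The number of walls is therefore bounded, and (6) holds again.

Now let $e_N(y)\ge0$ be the maximum of the bracket in (2). It is piecewise linear in $y$ with slope $-p$, and $e_N(0)=N$. Integrating the slope gives

$$
\frac{e_N(y)}{N}\to\varepsilon_r-(y-r)n_r\quad(r\le y\le r+1),\qquad \varepsilon_r=1-\sum_{j<r}n_j .
$$

Since $\sum_i\sigma_i=e_N+yp$ in a ground state, we obtain, for $2J/(r+1)<h<2J/r$,

$$
M_r=\varepsilon_r+r\,n_r,\qquad E=-J+2Jn_r-hM_r,\qquad M_{r-1}-M_r=r\,(n_{r-1}-n_r). \tag{7}
$$

The energy extends to the critical fields by continuity.

The average (6) can be evaluated whenever $J_i$ is a function of a stationary irreducible finite Markov chain and $X$ is unbounded. Chains assembled by independent draws from a finite list of blocks have this Markov form. Let $\pi$ be the law of the hidden state at an antiferromagnetic bond. Let $F_L$ be the matrix of probabilities that the next such bond lies at distance $L$ and has a given state, with $F_L=0$ for $L\le0$.

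Condition on $J_0<0$, and let $R_j$ be the range of the first $j$ monotone stretches of $X$. Then $\xi_r\ge j$ if and only if $R_j\le r$, so

$$
n_r=n_0\Big[1+2\sum_{j\ge1}(-1)^j\Pr(R_j\le r)\Big].
$$

The sum $\sum_{i<r}\Pr(R_j\le i)$ is the mean number of starting values for which these $j$ stretches stay within $r$ consecutive integers. A stretch of length $L$ that starts at distance $a$ from one edge of this strip ends at distance $r-1-a-L$ from the other edge. The sum is therefore $\boldsymbol\pi B_r^j\mathbf 1$, where $B_r=(F_{r-1-a-b})_{0\le a,b<r}$ is a block Hankel matrix and $\boldsymbol\pi=(\pi,\dots,\pi)$. Because $X$ is unbounded, $B_r^j\to0$. Summing the series gives

$$
\varepsilon_r=1+n_0r-2n_0\,\boldsymbol\pi(I+B_r)^{-1}\mathbf 1,\qquad n_r=\varepsilon_r-\varepsilon_{r+1}. \tag{8}
$$

## 3 Chain with independent runs

From now on the couplings form alternating runs of $\ell\ge1$ ferromagnetic bonds and $k\ge1$ antiferromagnetic bonds. All run lengths are independent. The laws of $\ell$ and $k$ are arbitrary, subject to having finite means, so the correlations may have long range. Write

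$$
g(z)=\langle z^\ell\rangle,\qquad m=\langle\ell\rangle,\qquad \nu=\frac1{m+\langle k\rangle},\qquad q=\Pr(k\text{ odd}).
$$

Here $\nu$ is the density of runs of either type, and $n_0=1-\nu m$. We also need the renewal sequence $u_j$, defined by

$$
\frac1{1-g(z)}=\sum_{j\ge0}u_jz^j . \tag{9}
$$

The uncorrelated chain has geometric $\ell$ and $k$. The AFF and AAF models of [6] are obtained by doubling $\ell$ and $k$, respectively.

Two degenerate cases follow at once from Sect. 2.

- If $q=0$, the first decimation deletes every string. Then $n_r=0$ for $r\ge1$, and $M=\nu m$ for all $h<2J$. This contains the AAF result of [6].
- If $q=1$ and $\ell$ is constant, all level-1 segments have height $m+1$. Then $n_r=\nu$ for $1\le r\le m$, and $n_r=0$ afterwards.

We exclude these two cases in the rest of the paper.

## 4 Recursive equations and distribution functions

We show by induction that at each level $r\ge1$ the heights and the vertex sizes are mutually independent, with identically distributed heights and identically distributed sizes. Let $W_r$ be the size of a vertex at level $r$. For $r\ge2$, let $f_r(z)$ be the generating function of (height $-\,r$) at level $r-1$. Then $\gamma_r=f_r(0)$ is the probability that a segment at that level is short.

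### 4.1 First decimation

At level 0, a ferromagnetic run is a long segment of height $\ell+1$. An antiferromagnetic run is a string of $k$ one-point vertices. It survives with probability $q$, and then becomes a vertex of size $(k+1)/2$. By (3), a new segment has height $1+\ell_1+\dots+\ell_i$, where $i$ has probability $q(1-q)^{i-1}$. Thus

$$
n_1=\nu q,\qquad zf_2(z)=G(z):=\frac{q\,g(z)}{1-(1-q)g(z)}, \tag{10}
$$

and $W_1$ has the law of $(k+1)/2$ conditioned on $k$ being odd. The size of a surviving string is independent of the other strings and of all the $\ell$'s, which starts the induction.

### 4.2 General step

Consider the passage from level $r-1$ to level $r\ge2$, and abbreviate $\gamma=\gamma_r$. The long segments, each taken with the string that follows it, form an independent and identically distributed sequence.

The excess $\eta$ of a long segment has generating function $\phi=(f_r-\gamma)/(1-\gamma)$. Independently of $\eta$, the string has $j$ short segments with probability $(1-\gamma)\gamma^j$. It survives when $j$ is even, which has probability $1/(1+\gamma)$.

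By (3), the excess of a new segment over $r$ is a geometric sum of $\eta$'s, with generating function $\phi/(1+\gamma-\gamma\phi)$. Strings have density $n_{r-1}(1-\gamma)$. Therefore

$$
f_{r+1}(z)=\frac1z\,\frac{f_r(z)-\gamma_r}{1-\gamma_rf_r(z)},\qquad n_r=n_{r-1}\,\frac{1-\gamma_r}{1+\gamma_r}. \tag{11}
$$

A surviving string has $j=2i$ with probability $(1-\gamma^2)\gamma^{2i}$, and it merges $i+1$ old vertices. The size of the new vertex is again independent of the heights and of the other new vertices, which completes the induction.

A geometric sum of independent geometric sums is a geometric sum, and the success parameters multiply. Hence $W_r$ is a sum of $i$ independent copies of $W_1$, where

$$
\Pr(i)=\kappa_r(1-\kappa_r)^{i-1}\quad(i\ge1),\qquad \kappa_r=\prod_{j=2}^r(1-\gamma_j^2). \tag{12}
$$

The step always applies, because $\gamma_r<1$. Indeed, $f_2$ is not a monomial by our exclusions, and (11) preserves this property.

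### 4.3 Solution by orthogonal polynomials

The first equation in (11) is Schur's algorithm, so $\gamma_2,\gamma_3,\dots$ are the Schur parameters of $G(z)/z$. Define a probability measure $\mu$ on the unit circle by

$$
\int\frac{e^{i\theta}+z}{e^{i\theta}-z}\,d\mu(\theta)=\frac{1+G}{1-G}=1-q+q\,\frac{1+g}{1-g}=1+2q\sum_{j\ge1}u_jz^j . \tag{13}
$$

Its $r\times r$ moment matrix is the Toeplitz matrix

$$
T_r=(1-q)I+q\,\big(u_{|a-b|}\big)_{1\le a,b\le r}.
$$

Put $D_r=\det T_r$ and $Q_r=\mathbf 1^{\mathsf T}T_r^{-1}\mathbf 1$, with $D_0=1$ and $Q_0=0$.

We use the following classical facts [14, Chaps. 1–3]. Let $\Phi_i$ be the monic orthogonal polynomials of $\mu$. Geronimus' theorem identifies the Schur parameters with the coefficients of the Szegő recursion. Since they are real, this reads

$$
\Phi_{i+1}(z)=z\Phi_i(z)-\gamma_{i+2}\,z^i\Phi_i(1/z).
$$

Moreover $\|\Phi_i\|^2=\prod_{j=2}^{i+1}(1-\gamma_j^2)=D_{i+1}/D_i$, and

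$$
Q_r=\sum_{i<r}\frac{\Phi_i(1)^2}{\|\Phi_i\|^2}
=\Big[\min_{\deg P<r,\ P(1)=1}\int|P|^2d\mu\Big]^{-1}. \tag{14}
$$

At $z=1$ the recursion gives $\Phi_{r-1}(1)=\prod_{j=2}^r(1-\gamma_j)$. Comparing with (11), we find $\Phi_{r-1}(1)^2/\|\Phi_{r-1}\|^2=n_r/n_1$. The recursive equations are thus solved, for $r\ge1$, by

$$
n_r=\nu q\,(Q_r-Q_{r-1}),\qquad \varepsilon_r=\nu(m-qQ_{r-1}),\qquad \kappa_r=\frac{D_r}{D_{r-1}} . \tag{15}
$$

## 5 Ground state energy, magnetization and entropy

### 5.1 Arbitrary run lengths

Substituting (15) in (7) gives, for $2J/(r+1)<h<2J/r$ and $r\ge1$,

$$
M_r=\nu\big[m+q\,rQ_r-q\,(r+1)Q_{r-1}\big],\qquad E=-J+2J\nu q\,(Q_r-Q_{r-1})-hM_r . \tag{16}
$$

For $h>2J$ all spins point up. The steps have heights

$$
M_0-M_1=\nu(\langle k\rangle-q),\qquad M_{r-1}-M_r=\frac{2r\gamma_r}{1+\gamma_r}\,n_{r-1}\quad(r\ge2). \tag{17}
$$

The entropy follows from Sect. 2.2 and the law of large numbers. The two ends of the chain contribute $o(N)$. The averages below are finite, because $\langle W_r\rangle<\infty$ and $K\le\prod_i(1+w_i)$.

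On a plateau each wall is placed independently within its vertex, so

$$
S_r=n_r\,\langle\ln W_r\rangle , \tag{18}
$$

with the law of $W_r$ given by (12) and (15).

At a critical field each string contributes a continuant. At $h=2J$ the string consists of $k$ one-point vertices, and its continuant is the Fibonacci number $\mathrm{Fib}_{k+1}$, where $\mathrm{Fib}_1=\mathrm{Fib}_2=1$. We obtain

$$
\begin{aligned}
S(2J)&=\nu\,\langle\ln \mathrm{Fib}_{k+1}\rangle,\\
S(2J/r)&=n_{r-1}(1-\gamma_r)^2\sum_{j\ge0}\gamma_r^{\,j}\,\big\langle\ln K(w_0,\dots,w_j)\big\rangle\qquad(r\ge2),
\end{aligned} \tag{19}
$$

where the $w_i$ are independent copies of $W_{r-1}$.

A string contributes the factor $\prod_iw_i$ on the plateau at higher field. On the plateau at lower field it contributes $w_0+w_2+\dots+w_j$ if $j$ is even, and $1$ if $j$ is odd. The continuant is at least as large as each of these, and strictly larger when $j\ge1$. So the entropy has a spike exactly where the magnetization has a step.

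The staircase also determines the disorder to a precise extent. Since $e_N\ge0$, we have $\sum_rn_r\le1$, so $n_r\to0$. The steps then determine every $n_r$ through (7), hence every $\gamma_r$ through (11), and hence $G$. Conversely, $n_1=(1-n_0)/G'(1)$. Two chains therefore have the same magnetization curve if and only if they have the same $n_0$ and the same $G$.

### 5.2 Monomers and blocks of any length

Draw an antiferromagnetic monomer with probability $x$, and a block of $b$ ferromagnetic bonds with probability $1-x$. With $\bar b=b(1-x)+x$, we have $\nu=x(1-x)/\bar b$, $m=b/x$ and $q=1/(1+x)$. For $j\ge1$, $u_j=x$ if $b$ divides $j$, and $u_j=0$ otherwise.

The matrix $T_r$ splits according to residues modulo $b$. A block of size $i$ has determinant $(1+ix)/(1+x)^i$ and contributes $i(1+x)/(1+ix)$ to $Q_r$. Passing from $r-1$ to $r$ enlarges one block to size $i=\lceil r/b\rceil$. With this value of $i$,

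$$
n_r=\frac{x(1-x)}{\bar b\,[1+(i-1)x]\,(1+ix)},\qquad
M_r=\frac{(1-x)\,\big[b+\big(1+b(2i-1)\big)x\big]}{\bar b\,[1+(i-1)x]\,(1+ix)} . \tag{20}
$$

Here $W_1$ is geometric with parameter $1-x^2$, so $W_r$ is geometric with parameter $(1-x^2)\kappa_r$. Equation (18) becomes

$$
S_r=\frac{x(1-x)^2}{\bar b\,[1+(i-1)x]^2}\sum_{w\ge2}\Big(\frac{i\,x^2}{1+(i-1)x}\Big)^{w-1}\ln w . \tag{21}
$$

The case $b=1$ is the uncorrelated chain. For $b=2$, Eqs. (7) and (20) reproduce the AFF magnetization and energy of [6], where the energy is listed with the opposite sign. Equation (21) supplies the entropy of that model.

## 6 Critical fields

Call a set of integers *closed* if it contains $a+b-c$ whenever it contains $a,b,c$ with $c\le\min(a,b)$. Let $\mathcal A^*$ be the smallest closed set containing $\mathcal A$. After translating the minimum to $0$, this is the Arf closure from the theory of curve singularities [15,16]. The reduction below is the usual blow-up construction of that closure, and we include its short proof.

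For $\mathcal A\subset[r,\infty)$, set $\mathcal A'=\mathcal A$ if $r\notin\mathcal A$. If $r\in\mathcal A$, set

$$
\mathcal A'=\{r+\eta_1+\dots+\eta_i:\ i\ge1,\ \eta_j>0,\ r+\eta_j\in\mathcal A\}.
$$

Then

$$
\mathcal A^*=(\mathcal A\cap\{r\})\cup(\mathcal A')^* . \tag{22}
$$

Only the case $r\in\mathcal A$ needs proof. Repeated use of the operation $a+b-r$ gives $\mathcal A'\subset\mathcal A^*$, so the left side contains the right side.

The right side contains $\mathcal A$, so it remains to show that it is closed. This amounts to showing $a+b-r\in(\mathcal A')^*$ for all $a,b\in(\mathcal A')^*$. For fixed $b$, the set of $a$ with this property is a translate of a closed set, and so is closed. If $b\in\mathcal A'$, it contains $\mathcal A'$ and hence $(\mathcal A')^*$. Repeating the argument with $a$ and $b$ exchanged proves (22).

Let $\mathcal A_r$ be the set of heights that have positive probability at level $r-1$. By (17), there is a step at $r\ge2$ exactly when $r\in\mathcal A_r$. By Sect. 4.2, $\mathcal A_{r+1}=\mathcal A_r'$. Since $\mathcal A_r^*\subset[r,\infty)$, iterating (22) shows that the steps with $r\ge2$ form the set $\mathcal A_2^*$.

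Finally, let $\mathcal L=\{j+1:\Pr(\ell=j)>0\}$ be the set of possible numbers of spins in a ferromagnetic cluster. By (10), $\mathcal A_2=\mathcal L$ if $q=1$, and $\mathcal A_2=(\{1\}\cup\mathcal L)'$ if $q<1$. Using (17) for $r=1$, we arrive at the selection rule

$$
\{r:\ M\text{ jumps at }h=2J/r\}=
\begin{cases}
(\{1\}\cup\mathcal L)^*, & 0<q<1,\\
\{1\}\cup\mathcal L^*, & q=1,\ \Pr(k>1)>0,\\
\mathcal L^*, & k\equiv1 .
\end{cases} \tag{23}
$$

Given the case, the positions of the steps depend only on which cluster sizes are allowed, and not on their probabilities. Every closed set of positive integers with at least two elements occurs, by the first line of (23) if it contains $1$ and by the third line otherwise.

The rule has a simple meaning in terms of spin configurations. Once a cluster of size $c$ has been absorbed between clusters of sizes $a,b\ge c$, the three reverse together, with net moment $a+b-c$. The possibility of such combined reversals was noted in [6], and (23) determines all their consequences.

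For the AFF model, $\{1\}\cup\mathcal L$ is the set of odd numbers, which is already closed. This recovers the absence of the even steps. In general the closure adds steps. For example, mix antiferromagnetic monomers with ferromagnetic blocks of 5 and 7 bonds. The steps are at

$$
r=1,\ 6,\ 8,\ 10,\ 11,\ 12,\ 13,\ \dots
$$

No ferromagnetic cluster has 10 spins, yet the step $r=10=8+8-6$ is present.

## 7 Weak field

The function (13) is continuous on the closed disc, except at the finitely many points where $g=1$. So $\mu$ consists of atoms at those points and an absolutely continuous part $\omega(\theta)\,d\theta/2\pi$, where

$$
\omega(\theta)=1-q+q\,\frac{1-|g(e^{i\theta})|^2}{|1-g(e^{i\theta})|^2}. \tag{24}
$$

The density $\omega$ is positive almost everywhere, since either $q<1$ or $\ell$ is not constant. The atom at $z=1$ has mass $\lim_{z\uparrow1}(1-z)/(1-G)=q/m$.

Let $\lambda_r$ be the minimum in (14) for the measure with this atom removed. Then $1/Q_r=q/m+\lambda_r$, and (15) becomes

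$$
\varepsilon_{r+1}=\frac{\nu m\,\lambda_r}{q/m+\lambda_r}. \tag{25}
$$

We apply Theorem 1.1 of Danka and Totik [17] to the unit circle. Suppose that a measure has a density $\omega$ that is positive almost everywhere. Suppose also that near $\theta=0$ it is absolutely continuous, and that $\omega(\theta)/|\theta|^\beta$ is continuous there with value $C>0$ at $0$, for some $\beta>-1$. The theorem, rewritten with the duplication formula, states that

$$
\lambda_r\sim C\,\frac{\Gamma(1+\beta)\,\Gamma(2+\beta)}{\Gamma(1+\beta/2)^2}\;r^{-1-\beta}. \tag{26}
$$

In both cases below, $|1-g(e^{i\theta})|^2\sim m^2\theta^2$ as $\theta\to0$.

**Finite variance.** Here $1-|g|^2=\theta^2\operatorname{Var}\ell+o(\theta^2)$. Thus $\beta=0$ and $C=1-q+q\operatorname{Var}\ell/m^2$. Equations (25) and (26) give $\varepsilon_r\sim Ar^{1-\alpha}$ with

$$
\alpha=2,\qquad A=\nu\Big[\operatorname{Var}\ell+\frac{1-q}{q}\,m^2\Big]. \tag{27}
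$$

**Heavy tails.** Suppose $\Pr(\ell>t)\sim c\,t^{-\alpha}$ with $1<\alpha<2$. The standard expansion of the characteristic function [18] is

$$
1-\operatorname{Re}g(e^{i\theta})\sim c\,\Gamma(1-\alpha)\cos(\pi\alpha/2)\,|\theta|^\alpha .
$$

Since $1-|g|^2=2(1-\operatorname{Re}g)-|1-g|^2$, we have $\beta=\alpha-2$ and $C=2qc\,\Gamma(1-\alpha)\cos(\pi\alpha/2)/m^2$. Using the reflection formula, we again find $\varepsilon_r\sim Ar^{1-\alpha}$, now with

$$
A=\nu c\,\frac{\Gamma(\alpha-1)\,\Gamma(1-\alpha/2)}{\Gamma(\alpha/2)} . \tag{28}
$$

In both cases $n_r=\varepsilon_r-\varepsilon_{r+1}$ is nonincreasing, by (11). The monotone density theorem then gives $n_r\sim(\alpha-1)Ar^{-\alpha}$.

For the entropy we use Szegő's theorem [14], which gives

$$
\kappa_r\downarrow\kappa_\infty=\exp\int_{-\pi}^{\pi}\ln\omega(\theta)\,\frac{d\theta}{2\pi}.
$$

This limit is positive. If $q<1$, then $\omega\ge1-q$. If $q=1$, then $\omega$ is at least a positive multiple of $1-\cos j\theta$, where $j\neq0$ is a difference of two possible values of $\ell$. Define $W_\infty$ by (12) with parameter $\kappa_\infty$. By monotone convergence, $\langle\ln W_r\rangle\to\langle\ln W_\infty\rangle$. This limit is finite, and it is positive because some $\gamma_j$ is nonzero.

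As $h\to0$ along the plateaus, Eqs. (7) and (18) therefore give

$$
\begin{gathered}
E+J\sim-2JA\Big(\frac h{2J}\Big)^{\alpha},\qquad
M\sim\alpha A\Big(\frac h{2J}\Big)^{\alpha-1},\\
S\sim(\alpha-1)A\,\langle\ln W_\infty\rangle\Big(\frac h{2J}\Big)^{\alpha}.
\end{gathered} \tag{29}
$$

For finite variance the susceptibility is $\chi=A/J$. For the AFF model this equals $4(1-x)/[Jx(2-x)]$, in agreement with [6]. The corresponding energy law for independent centered random fields of finite variance is proved in [10].

For $1<\alpha<2$ the susceptibility is infinite. With independent couplings, such a divergence is known for continuous distributions that have weight near $J_i=0$ [19]. Equation (29) shows that correlations alone produce it in the binary chain, with any magnetization exponent between 0 and 1.
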